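\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\qa}{\operatorname{qa}}
\newcommand{\qbl}{\operatorname{qbl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Case}{\mathrm{Case}}
\newcommand{\Lft}{\mathrm{Left}}
\newcommand{\Rgt}{\mathrm{Right}}
\newcommand{\Val}{\mathrm{Val}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Exact Exponent of the Automata Size\\ for Presburger Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
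\maketitle

\begin{abstract}
Klaedtke showed that a Presburger formula of length $n$ with $a$ alternating blocks of at most $b$ quantifiers has a deterministic automaton with at most $2^{n^{(b+1)^{a+4}}}$ states. We determine the correct exponent of $n$. Let $E=b(b+1)^{a-1}\geq2$. If numbers are written in unary, the logarithm of the worst-case automata size lies between $(cn/b)^{(E+1)/2}$ and $\sqrt{\log n}\,(Cn/b)^{(E+1)/2}$ for all $n\geq Cab$, where $c$ and $C$ do not depend on $a$ and $b$. If formulas are written in binary, it is $\Theta(n^E/\log^{E-1}n)$ for all fixed $a$ and $b$. The lower bounds also hold for nondeterministic automata. We further show that the standard recursive automata construction runs within the first of these upper bounds.
\end{abstract}

\section{Introduction}

Presburger arithmetic (PA), the first-order theory of $(\Z,<,+)$, is decidable but hard. Fischer and Rabin~\cite{FR} proved a double exponential lower bound, and Berman~\cite{Berman} identified the exact complexity class. The difficulty of a formula depends far more on its quantifiers than on its length. Bounds in terms of the number and the length of the quantifier blocks were obtained by Reddy and Loveland~\cite{RL}, F\"urer~\cite{Furer}, Weispfenning~\cite{Weis}, and Haase~\cite{Haase}, among others.

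One way to decide PA is to write integers as words and to translate a formula into a finite automaton that accepts its solutions~\cite{Buchi,BC,WB}. The cost of this method is governed by the number $S(\varphi)$ of states of the minimal deterministic word automaton (DWA) for a formula $\varphi$. Klaedtke~\cite{K} proved that
\[
  \log S(\varphi)\leq n^{(b+1)^{a+4}}
\]
if $\varphi$ has length $n$ and $a$ alternating quantifier blocks of length at most $b$. He also gave formulas with linearly many alternations whose automata have triple exponential size. Eisinger~\cite{Eis} reproved the triple exponential upper bound with back-and-forth systems. Durand-Gasselin and Habermehl~\cite{DH10,DH12} showed that the automata can also be built in triple exponential time. For a single existential block, Haase~\cite{Haase} showed that the worst-case period of the defined set is double exponential, and Haase, Krishna, Madnani, Mishra, and Zetzsche~\cite{HKMMZ} showed that the block can be eliminated in single exponential time. These results settle the heights of the exponential towers. To our knowledge, they leave open how $\log S(\varphi)$ grows for given $a$ and $b$.

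In this paper, we answer this question. Let $E=b(b+1)^{a-1}$ and assume that $E\geq 2$. With the unary length measure of~\cite{K}, the worst case over the formulas with $r$ free variables satisfies
\[
  \sqrt r\,\Bigl(\frac{cn}{b}\Bigr)^{E/2}
  \;\leq\;\max_\varphi\,\log S(\varphi)\;\leq\;
  \sqrt{r\log n}\,\Bigl(\frac{Cn}{b}\Bigr)^{E/2}
\]
whenever $n\geq C(ab+r)$. The constants do not depend on $a$, $b$, or $r$. Up to the constant $C$, the condition on $n$ only says that there is room to write down the variables. If $r$ is unrestricted, the exact exponent of $n$ is therefore $(E+1)/2$. For the prefix $\forall x\exists x'$, for example, the exponent drops from $64$ to $3/2$. If $n$ is the length of the formula written in binary, then no logarithmic gap remains:
\[
  \max_\varphi\,\log S(\varphi)=\Theta\Bigl(\frac{n^E}{\log^{E-1}n}\Bigr)
  \qquad\text{for all fixed $a$ and $b$.}
\]
The upper bounds apply to arbitrary formulas. The lower bounds are attained by prenex formulas without divisibility predicates, and they hold for nondeterministic word automata (NWAs). We also treat blocks of unequal lengths and the case $E=1$. Finally, Klaedtke asked whether the standard automata constructions run within his bound. We show that they run within the smaller bound $2^{\sqrt{\log n}(Cn/b)^{(E+1)/2}}$.

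Our upper bound uses two known ideas. The first is to bound automata by the index of a back-and-forth equivalence~\cite{K2,Eis,DH12}. The second is to eliminate a whole block by choosing witnesses close to the vertices of a polyhedron, as in~\cite{HKMMZ}; the rounding step is that of Cook, Gerards, Schrijver, and Tardos~\cite{CGST}. What we add is the accounting. We follow the \emph{sum} of the norms of the linear forms, and we show that the dominant cost is the index of a single lattice produced by the outermost block. Our lower bound composes a short formula with itself many times, as in~\cite{FR,Furer}. To reach the exact exponent, no quantifier may be spent on reusing a subformula, so every existential and every universal block must subdivide the computation. Such use of both kinds of quantifiers is familiar from the study of the number of quantifiers needed to distinguish linear orders~\cite{FLRV,Parallel}. We implement it with an overhead that is linear in the length of the prefix.

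The paper is organized as follows. In~\S\ref{sec:prelim}, we fix notation. In~\S\ref{sec:auto}, we build automata from equivalence relations on $\Z^r$. We prove the upper bounds in~\S\ref{sec:upper} and the lower bounds in~\S\ref{sec:lower}, and we conclude in~\S\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $n\geq2$ throughout. The letters $c$ and $C$ denote positive constants that may change from one statement to the next.

\subsection{Presburger Arithmetic}

\subsubsection{Logical Language}

We use the language of~\cite{K}. The connectives are $\neg,\wedge,\vee,\rightarrow,\leftrightarrow$. After collecting terms, an atom is either $t\bowtie\gamma$ with ${\bowtie}\in\{=,\neq,<,\leq,>,\geq\}$, or $d\mid t+\gamma$. Here $\gamma\in\Z$, the \emph{modulus} $d$ is at least $2$, and $t$ is a \emph{form}, that is, a homogeneous linear term with integer coefficients. We write $\norm t$ for the sum of the absolute values of the coefficients of $t$. The \emph{forms of a formula} are the nonzero forms of its equations and inequations.

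\subsubsection{Formula Length}

The \emph{length} of a formula is its number of letters, where a variable is one letter and coefficients, constants, and moduli are written in unary. If the length is at most $n$, then the forms, moduli, and constants of the formula satisfy
\begin{equation}\label{eq:unary}
  \textstyle\sum\norm t\leq n,\qquad \sum d\leq n,\qquad |\gamma|<n,
\end{equation}
where the sums run over all occurrences.

The \emph{binary length} is the number of letters over a fixed finite alphabet, where all numbers, including the indices of variables, are written in binary. If it is at most $n$, then
\begin{equation}\label{eq:binary}
  \textstyle\sum\log\norm t\leq n,\qquad \sum\log d\leq n,\qquad |\gamma|<2^n.
\end{equation}
In this case the formula has only $O(n/\log n)$ distinct atoms and variables, because this bound holds for any set of distinct words of total length $n$.

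\subsubsection{Nesting of Quantifiers}

A \emph{type} is a tuple $\bar b=(b_1,\dots,b_a)$ of positive integers. It lists the lengths of the quantifier blocks, \emph{innermost first}. The formulas of the empty type are the quantifier-free formulas. The formulas of type $(b_1,\dots,b_a)$ are the Boolean combinations of formulas $Qx_1\dots Qx_s\psi$, where $Q\in\{\exists,\forall\}$, $0\leq s\leq b_a$, and $\psi$ has type $(b_1,\dots,b_{a-1})$. We define
\[
  E(\bar b):=(b_1+1)\cdots(b_{a-1}+1)\,b_a
\]
and write $E$ if the type is clear. Note that $E\geq 2^{a-1}$ and $E\geq b_k$ for all $k$.

The bound in~\cite{K} is stated in terms of two parameters. Let $\varphi^*$ be obtained from $\varphi$ by expanding $\rightarrow$ and $\leftrightarrow$ and pushing negations to the atoms. Then $\qa(\varphi)$ is the least $a$ such that, for some quantifier $Q$ with dual $\overline Q$, the quantifiers on every branch of $\varphi^*$ match the pattern $Q^*\overline Q^*Q^*\cdots$ with $a$ factors.\footnote{This is how $\qa$ is used in the proofs of~\cite{K}. The recursion printed in the arXiv version returns a value that is smaller by one on some formulas, such as $\exists x\forall y\,\vartheta$. Under that reading, $a$ must be replaced by $a+1$ in our upper bounds, which still improves the exponent $(b+1)^{a+4}$.} The number $\qbl(\varphi)$ is the maximum, over all subformulas $\psi$ and both $Q$, of the number of $Q$-quantifiers in $\psi^*$ that are not below a $\overline Q$-quantifier. Types cover these parameters.

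\begin{lemma}\label{lem:type}
Let $\qa(\varphi)\leq a$ and $\qbl(\varphi)\leq b$. By renaming bound variables and moving quantifiers, $\varphi$ can be turned into an equivalent formula of type $(b,\dots,b)$, with $a$ entries. If $\varphi=Qx\psi$, then $\psi$ can be turned in the same way into a formula of type $(b,\dots,b,b-1)$, where the last entry is omitted if $b=1$.
\end{lemma}

\begin{proof}
We use induction on $a$; the case $a=0$ is trivial. Give all bound variables distinct new names, and let the pattern start with $Q$. Consider the quantifiers of $\varphi$ that become $Q$ in $\varphi^*$ and that lie neither below a $\leftrightarrow$ nor below a quantifier that becomes $\overline Q$. There are at most $b$ of them, and the usual prenex rules move them to the front. What remains is a Boolean combination of atoms and of subformulas $\chi$ that begin with a quantifier. For each such $\chi$, the formula $\varphi^*$ contains a copy of $\chi^*$ or of $(\neg\chi)^*$ that begins with $\overline Q$; note that both polarities occur below a $\leftrightarrow$. Hence $\qa(\chi)\leq a-1$, and the induction hypothesis applies to $\chi$.

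If $\varphi=Qx\psi$, then the pattern can be taken to start with this $Q$, and $Qx$ is one of the at most $b$ quantifiers at the front.
\end{proof}

Let $\varphi(\bar y)$ have type $\bar b$, and fix disjoint tuples $\bar x_1,\dots,\bar x_a$ of new variables with $|\bar x_k|=b_k$. Rename the variables of every block introduced at the $k$th stage of the definition to variables of $\bar x_k$, pad the block with vacuous quantifiers, and write universal blocks as $\neg\exists\bar x_k\neg$. We call the result the \emph{standard form} of $\varphi$. It has level $a$ in the following sense: a formula of \emph{level} $0$ is quantifier-free, and a formula of level $k$ is a Boolean combination of formulas $\exists\bar x_k\psi$ with $\psi$ of level $k-1$. The free variables at level $k$ are among $\bar x_{k+1},\dots,\bar x_a,\bar y$.

Both this rewriting and that of Lemma~\ref{lem:type} change the atoms only by renaming variables. They therefore preserve~\eqref{eq:unary} and~\eqref{eq:binary}.

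\subsection{Automata over Finite Words}

DWAs and NWAs are defined as usual, and their \emph{size} is the number of states. We fix a base $\varrho\geq2$, put $\Sigma:=\{0,\dots,\varrho-1\}$, and use the $\varrho$'s complement encoding of~\cite{K}, with the most significant digit first. Every nonempty word $w$ over $\Sigma^r$ has a value $\langle w\rangle\in\Z^r$. For a single letter $\beta$, the tuple $\langle\beta\rangle$ has the entry $0$ where $\beta$ has the entry $0$, and $-1$ elsewhere. For nonempty $w$, we have $\langle w\beta\rangle=\varrho\langle w\rangle+\beta$.

An automaton \emph{represents} $U\subseteq\Z^r$ if it accepts exactly the nonempty words whose value is in $U$. For a formula $\varphi(y_1,\dots,y_r)$ with $r\geq1$, let $S(\varphi)$ be the size of the minimal DWA that represents the set defined by $\varphi$.

\section{Automata Constructions}\label{sec:auto}

The states of our automata are the classes of an equivalence relation on $\Z^r$. For $z\in\R$, let $[z]_K:=\max\{-K,\min\{K,z\}\}$.

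\begin{definition}
A \emph{profile} on $\Z^r$ is a triple $(T,K,\Lambda)$, where $T$ is a finite set of nonzero forms, $K$ is a positive integer with $K\geq\norm t$ for all $t\in T$, and $\Lambda$ is a subgroup of $\Z^r$ of finite index. Two tuples are \emph{equivalent}, written $u\approx v$, if
\[
  u-v\in\Lambda\qquad\text{and}\qquad [t(u)]_K=[t(v)]_K\ \text{ for all }t\in T.
\]
The profile \emph{respects} a set, or a formula defining it, if the set is a union of classes.
\end{definition}

\begin{lemma}\label{lem:profile}
Let $(T,K,\Lambda)$ be a profile on $\Z^r$ with $Z$ classes.
\begin{enumerate}[(a)]
\item If $u\approx v$ and $\beta\in\Sigma^r$, then $\varrho u+\beta\approx\varrho v+\beta$. Every set that the profile respects is represented by a DWA of size $Z+1$.
\item $Z\leq[\Z^r:\Lambda]\cdot(2K|T|+1)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $\varrho(u-v)\in\Lambda$. Let $t\in T$ with $t(u)\neq t(v)$. Then both values are at least $K$, or both are at most $-K$. If $t(u)\geq K$, then $t(\varrho u+\beta)\geq\varrho K-(\varrho-1)\norm t\geq K$. The same holds for $v$, and the negative case is symmetric. So the classes, together with a new initial state, form a DWA that reaches the class of $\langle w\rangle$ on each nonempty word $w$.

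(b) The values $[t(u)]_K$ are determined by the position of $u$ relative to the hyperplanes $t=j+\frac12$, where $t\in T$ and $-K\leq j<K$. There are at most $2K|T|$ such hyperplanes, and $m$ hyperplanes cut $\R^r$ into at most $\sum_{i\leq r}\binom mi\leq(m+1)^r$ regions.
\end{proof}

The exponent in~(b) is $r$, whereas a product construction gives the exponent $|T|$. For this reason the forms will contribute little to the automata size.

\section{An Upper Bound on the Automata Size}\label{sec:upper}

In this section, we construct a profile that respects a given formula, one block at a time, and we count its classes. The constants in this section are absolute unless stated otherwise.

\subsection{Eliminating a Quantifier Block}\label{sec:elim}

Let $(T,K,L\Z^{b+r})$ be a profile on $\Z^b\times\Z^r$. We write its forms as $t(x,y)$ with $x\in\Z^b$ and $y\in\Z^r$, and we assume that $T$ contains the $b$ coordinates of $x$.

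A \emph{basis} is a set $A\subseteq T$ of $b$ forms whose $x$-parts are linearly independent. Let $\Delta_A\geq1$ be the absolute value of the determinant of these $x$-parts. Let $f_A\colon\R^r\to\R^b$ be the linear map with $t(f_A(y),y)=0$ for all $t\in A$. We define
\[
  t_A(y):=\Delta_A\cdot t(f_A(y),y)\quad\text{for }t\in T,
  \qquad
  \Lambda_A:=\{y\in\Z^r: f_A(y)\in\Z^b\}.
\]

For $t\in A$ we have $t_A=0$. For $t\notin A$, the value $t_A(y)$ is, up to sign, the determinant of order $b+1$ whose row for $u\in A\cup\{t\}$ consists of the $x$-part of $u$ followed by $u(0,y)$. So $t_A$ is a form, and up to sign it depends only on the set $A\cup\{t\}$. Expanding the determinants gives
\begin{equation}\label{eq:det}
  \Delta_A\leq\prod_{u\in A}\norm u\leq K^b,
  \qquad
  \norm{t_A}\leq\prod_{u\in A\cup\{t\}}\norm u\leq K^{b+1}.
\end{equation}
The group $\Lambda_A$ is the kernel of the map $y\mapsto(t(0,y))_{t\in A}$ into $\Z^b/\{(t(x,0))_{t\in A}:x\in\Z^b\}$, which is a group of order $\Delta_A$. Hence the index of $\Lambda_A$ divides $\Delta_A$.

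Let $T'$ consist of the nonzero forms $t_A$, keeping only one of any two opposite forms. Put
\[
  K':=3bLK^{2b+1},\qquad \Lambda':=L\cdot\bigcap_A\Lambda_A,
\]
and let $\approx'$ be the equivalence relation of the profile $(T',K',\Lambda')$ on $\Z^r$. The next lemma is a back-and-forth version of the elimination in~\cite{HKMMZ}. The basic facts on polyhedra that we use are in~\cite[Chapters~7 and~8]{Schrijver}.

\begin{lemma}\label{lem:elim}
If $y\approx'y'$ and $x\in\Z^b$, then there is an $x'\in\Z^b$ with $(x,y)\approx(x',y')$. In particular, if the old profile respects $\psi$, then the new one respects $\exists x\,\psi$.
\end{lemma}

\begin{proof}
The set
\[
  \mathcal P:=\{\xi\in\R^b:[t(\xi,y)]_K=[t(x,y)]_K\text{ for all }t\in T\}
\]
is a nonempty polyhedron. It contains no line, since $T$ contains the coordinates of $x$. So it has a vertex $v$, and there is a basis $A$ with $|t(v,y)|\leq K$ for all $t\in A$.

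\smallskip\noindent\textbf{Step 1: moving $x$ close to $v$.}
Choose signs $\sigma_t\in\{1,-1\}$ with $\sigma_t\,t(x-v,0)\geq0$. The cone $\{g:\sigma_t\,t(g,0)\geq0\text{ for all }t\in T\}$ is pointed and contains $x-v$. Each of its extreme rays satisfies $b-1$ independent equations $t(g,0)=0$, so it is generated by an integer vector $g$ whose entries are signed minors of these equations. For this $g$ and any $t\in T$, the value $t(g,0)$ is a determinant of order $b$ up to sign. Thus $|t(g,0)|\leq K^b$.

By Carath\'eodory's theorem, $x-v=\sum_i\mu_ig_i$ with at most $b$ such generators and with $\mu_i\geq0$. Let
\[
  x^*:=x-\sum_iL\lfloor\mu_i/L\rfloor g_i=v+\sum_i\mu_i'g_i .
\]
Then $0\leq\mu_i'\leq\min\{\mu_i,L\}$. Hence $t(x^*,y)$ lies between $t(v,y)$ and $t(x,y)$ for every $t\in T$. Since $x^*-x\in L\Z^b$, we get $(x^*,y)\approx(x,y)$. Moreover, $|t(x^*-v,0)|\leq bLK^b$.

For $u\in A$ we have $|u(v-f_A(y),0)|=|u(v,y)|\leq K$. By Cramer's rule, the $x$-part of any $t\in T$ is a linear combination of the $x$-parts of $A$ with coefficients of absolute value at most $K^b$. So $|t(v-f_A(y),0)|\leq bK^{b+1}$. Altogether,
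\[
  t(x^*,y)=t_A(y)/\Delta_A+\theta_t
  \qquad\text{with}\qquad|\theta_t|\leq2bLK^{b+1}.
\]

\smallskip\noindent\textbf{Step 2: translating the witness.}
Let $x':=x^*+f_A(y'-y)$. As $y'-y\in L\Lambda_A$, we have $(x',y')-(x^*,y)\in L\Z^{b+r}$. By linearity,
\[
  t(x',y')=t_A(y')/\Delta_A+\theta_t
\]
with the same $\theta_t$. If $t_A(y)=t_A(y')$, then $t(x',y')=t(x^*,y)$. Otherwise, $t_A(y)$ and $t_A(y')$ are both at least $K'$ or both at most $-K'$. Since $K'/\Delta_A\geq3bLK^{b+1}\geq K+|\theta_t|$, the values $t(x^*,y)$ and $t(x',y')$ are then both at least $K$ or both at most $-K$. Thus $(x',y')\approx(x^*,y)\approx(x,y)$.
\end{proof}

\subsection{Analysis}\label{sec:analysis}

Let $\varphi(y_1,\dots,y_r)$ be a formula of type $(b_1,\dots,b_a)$ in standard form. Let $T_0$ be its set of forms, and let $L_0$ be the least common multiple of its moduli. Let $K_0$ be a positive integer with $K_0\geq\norm t$ and $K_0>|\gamma|$ for all its forms and constants.

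For $k=1,\dots,a$, we add the coordinates of $\bar x_k$ to $T_{k-1}$ and eliminate $\bar x_k$ as in~\S\ref{sec:elim}, with $K=K_{k-1}$ and $L=L_{k-1}$. This gives a profile $(T_k,K_k,\Lambda_k)$. Let $\mathcal D_k$ be the multiset of the numbers $\Delta_A$ in this step, and put $L_k:=L_{k-1}\lcm\mathcal D_k$.

The group $\Lambda_k$ contains all tuples that are divisible by $L_k$. So the profile with which the next step starts refines $(T_k,K_k,\Lambda_k)$. By Lemma~\ref{lem:elim} and induction, $(T_k,K_k,\Lambda_k)$ respects all subformulas of level $k$. Let $Z$ be the number of classes of the last profile, and let $I$ be the index of $\bigcap_A\Lambda_A$ in the last step. By Lemma~\ref{lem:profile}, $S(\varphi)\leq Z+1$.

To treat both length measures at once, let $\omega\colon[1,\infty)\to[1,\infty)$ be a nondecreasing function with $\omega(1)=1$ and $\omega(zz')\leq\omega(z)\omega(z')$. The \emph{weight} of a set $T$ of nonzero forms is $\sum_{t\in T}\omega(\norm t)$.

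\begin{lemma}\label{lem:analysis}
Let $W$ be an upper bound on the weight of $T_0$ and on $b_1,\dots,b_a$, and let $N:=6W/b_1$. Then
\begin{enumerate}[(a)]
\item $\sum_{\Delta\in\mathcal D_a}\omega(\Delta)\leq N^E$, and $\sum_{\Delta\in\mathcal D_k}\omega(\Delta)\leq N^{E-1}$ for $1\leq k<a$;
\item $\log Z\leq\log I+O\bigl(rE^3\log(L_{a-1}K_0N)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F_k:=(b_1+1)\cdots(b_k+1)$, and let $W_k$ be the weight of $T_{k-1}$ after adding the coordinates of $\bar x_k$. Each set of $b_k+1$ forms contributes at most one form to $T_k$. So~\eqref{eq:det} gives
\[
  \sum_{\Delta\in\mathcal D_k}\omega(\Delta)\leq\frac{W_k^{b_k}}{b_k!},
  \qquad
  \text{weight of }T_k\leq\frac{W_k^{b_k+1}}{(b_k+1)!}.
\]
We have $W_1\leq2W$, and $s!\geq2(s/3)^s$ for all $s\geq1$. For $k=1$, the two bounds are therefore at most $N^{b_1}$ and $\frac12N^{F_1}$. Moreover, every $b_k$ is at most $W=b_1N/6\leq\frac12N^{F_1}$. By induction, $T_k$ has weight at most $\frac12N^{F_k}$, and $W_{k+1}\leq N^{F_k}$. Hence the sum over $\mathcal D_k$ is at most $N^{F_{k-1}b_k}$. This exponent equals $E$ for $k=a$, and it is smaller than $F_k\leq E$ for $k<a$.

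(b) Let $Y:=3EL_{a-1}K_0$. From $K_k=3b_kL_{k-1}K_{k-1}^{2b_k+1}$ we get $K_k\leq Y^{2^kF_k}$ by induction. Since $2^a\leq2E$ and $F_a\leq2E$, we have $K_a\leq Y^{4E^2}$ and $|T_a|\leq N^{2E}$. The index of $\Lambda_a$ is $I\cdot L_{a-1}^r$. Now apply Lemma~\ref{lem:profile}(b).
\end{proof}

For the unary length, we bound $I$ with the following lemma. Its case $r=1$ is, up to the constant, Landau's bound on the least common multiple of numbers with a given sum.

\begin{lemma}\label{lem:landau}
If the indices of some subgroups of $\Z^r$ sum to at most $M\geq2$, then their intersection has index $2^{O(\sqrt{rM\log M})}$.
\end{lemma}

\begin{proof}
Let $X:=\sqrt{(M\log M)/r}$. The subgroups of index at most $X$ all contain $\lcm(1,\dots,\lfloor X\rfloor)\Z^r$, which has index $2^{O(rX)}$ by Chebyshev's estimate. There are at most $M/X$ other subgroups, and each has index at most $M$. So the logarithm of the index of the intersection is $O(rX+(M/X)\log M)$.
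\end{proof}

\subsection{Main Result}

We now prove the upper bounds. By Lemma~\ref{lem:type}, both theorems apply, with $b_1=b$ and $E=b(b+1)^{a-1}$, to every formula with $\qa(\varphi)\leq a$ and $\qbl(\varphi)\leq b$.

\begin{theorem}\label{thm:unary}
Let $\varphi(y_1,\dots,y_r)$ have type $\bar b$ and length at most $n$, where $E\geq2$ and $r,b_1,\dots,b_a\leq n$. Then
\[
  \log S(\varphi)\leq\sqrt{r\log n}\,\Bigl(\frac{Cn}{b_1}\Bigr)^{E/2}.
\]
The same bound holds for $\log(Z+1)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:unary}, we can use Lemma~\ref{lem:analysis} with $\omega(z)=z$ and $W=K_0=n$. Then $N=6n/b_1$ and $r\leq n\leq EN$. Lemmas~\ref{lem:analysis}(a) and~\ref{lem:landau} give
\[
  \log I=O\Bigl(\sqrt{rN^EE\log N}\Bigr).
\]
Applying Lemma~\ref{lem:landau} in dimension one to the moduli and to $\mathcal D_1,\dots,\mathcal D_{a-1}$ gives
\[
  \log L_{a-1}=O\Bigl(\sqrt{n\log n}+a\sqrt{N^{E-1}E\log N}\Bigr).
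\]
Since $a\leq E$ and $n\leq EN^{E-1}$, we obtain $\log(L_{a-1}K_0N)\leq E^{O(1)}\sqrt{N^{E-1}\log N}$. With $r\leq\sqrt{rEN}$, Lemma~\ref{lem:analysis}(b) yields
\[
  \log Z\leq E^{O(1)}\sqrt{rN^E\log N}.
\]
Finally, $\log N=O(\log n)$, and the factor $E^{O(1)}$ is absorbed by $C^{E/2}$.
\end{proof}

\begin{theorem}\label{thm:binary}
Let $\varphi(y_1,\dots,y_r)$ have type $\bar b$ and binary length at most $n$, where $E\geq2$. Let $m\leq n$ be an upper bound on $r,b_1,\dots,b_a$ and on the number of distinct forms in the standard form of $\varphi$. Then
\[
  \log S(\varphi)\leq n\Bigl(\frac{Cm}{b_1}\Bigr)^{E-1}.
\]
In particular, $\log S(\varphi)=O(n^E/\log^{E-1}n)$ for every fixed type, with a constant that depends on the type.
\end{theorem}

\begin{proof}
The function $\omega(z)=1+(m/n)\log z$ has the required properties. By~\eqref{eq:binary}, we can take $W=2m$ and $K_0=2^n$, and we have $\log L_0\leq n$. Then $N=12m/b_1$ and $r\leq m\leq EN$. Lemma~\ref{lem:analysis}(a) gives
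\[
  \log I\leq\sum_{\Delta\in\mathcal D_a}\log\Delta\leq\frac nmN^E
\]
and
\[
  \log(L_{a-1}K_0N)\leq O(n)+a\,\frac nmN^{E-1}=O\Bigl(E\,\frac nmN^{E-1}\Bigr).
\]
By Lemma~\ref{lem:analysis}(b), $\log Z\leq E^{O(1)}(n/m)N^E\leq E^{O(1)}nN^{E-1}$. This proves the first claim.

For a fixed type, the new variable names in the standard form come from a fixed set. Its atoms thus have total binary length $O(n)$, and we can take $m=O(n/\log n)$.
\end{proof}

If $\varphi$ is prenex, then passing to the standard form does not increase the number of distinct forms. In this case we can take $m=O(n/\log n)$ with an absolute constant, provided that all $b_k$ are at most $n/\log n$.

The \emph{standard construction} builds a DWA by recursion on the formula. It uses products and complementation for the connectives, treats one quantifier at a time by projection and the subset construction (on reachable subsets), and minimizes after each step. The next corollary answers the question raised at the end of~\cite[\S4]{K}. As in~\cite{DH10,DH12}, the point is that the equivalence relation also controls the subsets.

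\begin{corollary}\label{cor:time}
Let $\varphi$ have length $n$, with $\qa(\varphi)\leq a$ and $\qbl(\varphi)\leq b\leq n$, and let $E=b(b+1)^{a-1}\geq2$. The standard construction takes time at most $2^{\sqrt{\log n}\,(Cn/b)^{(E+1)/2}}$, where $C$ depends only on $\varrho$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:unary} with $r\leq n$, the minimal DWA of every subformula obeys a bound of the stated shape. So do the DWAs for the atoms, the products, and the alphabets, which have at most $\varrho^n$ letters. There are $O(n)$ steps, each polynomial in the sizes of its input and output. It remains to bound the subset construction for $\exists x\,\psi(x,\bar y)$; universal quantifiers are dual.

In the minimal DWA for $\psi$, the state reached on a nonempty word depends only on the value $(x,\bar y)$ of the word. Call it $\st(x,\bar y)$. The projection erases the track of $x$. Since $x$ may need more digits than $\bar y$, it also redirects the initial transition on a letter $\beta$ to all states $\st(x,\langle\beta\rangle)$ with $x\in\Z$. These states are found by a search along the letters that extend the signs of $\bar y$. By induction on the word, the subset reached on a word of value $\bar y$ is $\{\st(x,\bar y):x\in\Z\}$.

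By Lemma~\ref{lem:type}, we can regard $\exists x\,\psi$ as a formula of type $(b,\dots,b,b-1,1)$ whose last block is $x$, omitting the entry $b-1$ if it is $0$. This type has the same value $E$, and its first entry is at least $b/2$. Consider the last elimination step of~\S\ref{sec:analysis}. By Lemma~\ref{lem:profile}(a), $\st(x,\bar y)$ depends only on the $\approx$-class of $(x,\bar y)$. By Lemma~\ref{lem:elim}, the subset depends only on the $\approx'$-class of $\bar y$. So at most $Z+1$ subsets are reachable, and Theorem~\ref{thm:unary} bounds this number.
\end{proof}

\section{A Worst Case Example}\label{sec:lower}

We first describe sets that need large NWAs. We then define these sets by short formulas with a prescribed quantifier prefix.

\subsection{Sets with Large Automata}

Let $P$ be a power of two and let $D\geq1$ be an integer. We call an integer $y>0$ \emph{bad} if there is an integer $x$ with
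\[
  y<x<2y\qquad\text{and}\qquad Py\equiv\lceil x/D\rceil-1\pmod x.
\]
A tuple $\bar y\in\Z^r$ is \emph{separated} if $y_1>0$ and $y_{j+1}\geq2y_j$ for $1\leq j<r$. A \emph{$(P,D)$-set} is a subset of $\Z^r$ that contains a separated tuple iff no component of the tuple is bad. There is no condition on the other tuples. We write $d_J:=DJ+1$.

\begin{lemma}\label{lem:bad}
Let $P\geq4$ and $y\geq D$.
\begin{enumerate}[(a)]
\item If $d_J$ divides $y$ for all $P/2\leq J<P$, then $y$ is not bad.
\item If $DPy\equiv-\eta\pmod{d_J}$ for some $1\leq\eta\leq D$ and $P/2\leq J\leq P-2$, then $y$ is bad.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $Py-Jx=\lceil x/D\rceil-1$ is equivalent to
\begin{equation}\label{eq:bad}
  0<d_Jx-DPy\leq D.
\end{equation}
If it holds with $y<x<2y$, then $J=\lfloor Py/x\rfloor$ and so $P/2\leq J<P$. Under the assumption of~(a), the middle term of~\eqref{eq:bad} is then a multiple of $d_J>D$, which is impossible.

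For~(b), the integer $x:=(DPy+\eta)/d_J$ satisfies~\eqref{eq:bad}. We have $x>y$ since $d_J<DP$, and $x<2y$ since $2d_Jy\geq DPy+2y>DPy+\eta$.
\end{proof}

\begin{lemma}\label{lem:pump}
There are constants $c$, $P_0$, and $D_0$, depending only on $\varrho$, with the following property. If $P\geq P_0$, and if $D=1$ or $D\geq D_0$, then every NWA that represents a $(P,D)$-set in $\Z^r$ has at least $(2D)^{crP}$ states.
\end{lemma}

\begin{proof}
Let $\mathcal J:=\{P/2,\dots,P-2\}$, and assume that $P>2\varrho$.

\smallskip\noindent\textbf{Step 1: choosing a modulus.}
We find an integer $L\geq(2D)^{cP}$ such that
\begin{enumerate}[(i)]
\item $L$ divides $\lcm\{d_J:J\in\mathcal J\}$ and is coprime to $2\varrho D$, and
\item $d_J/p\leq D$ whenever $J\in\mathcal J$ and the prime $p$ divides both $L$ and $d_J$.
\end{enumerate}
For $D=1$, take the product of the primes strictly between $P/2$ and $P$. It is large enough by the prime number theorem.

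For $D\geq D_0$, take the largest divisor of $\prod_{J\in\mathcal J}d_J$ that has no prime factor $p\leq P$. Property~(ii) holds since $d_J<DP$. A prime $p$ that divides some $d_J$ does not divide $D$. So a power $p^i$ divides at most $\lceil|\mathcal J|/p^i\rceil$ of the $d_J$. This gives~(i). It also shows that the exponent of $p$ in the product is at most $|\mathcal J|/(p-1)+\log_p(DP)$. We use Mertens' estimate $\sum_{p\leq P}(\log p)/(p-1)=\log P+O(1)$ and Chebyshev's estimate $\pi(P)=O(P/\log P)$ to obtain
\begin{align*}
  \log L&\geq|\mathcal J|\log(DP/2)-|\mathcal J|\bigl(\log P+O(1)\bigr)-\pi(P)\log(DP)\\
  &\geq\bigl(|\mathcal J|-\pi(P)\bigr)\log D-O(P).
\end{align*}
This is at least $cP\log(2D)$ if $P_0$ and $D_0$ are large enough.

\smallskip\noindent\textbf{Step 2: pumping.}
We show that the NWA has at least $L^r$ states. Let $M:=\prod_{P/2\leq J<P}d_J$. Choose $\nu\geq1$ such that $\varepsilon:=\varrho^\nu$ satisfies $\varepsilon\geq M$ and $\varepsilon^2\equiv\varepsilon\pmod M$. A \emph{segment} is a word of length $\nu$ over $\Sigma^r$, which we identify with its unsigned value in $\{0,\dots,\varepsilon-1\}^r$. Let $u$ be a word of value $(4M,4^2M,\dots,4^rM)$. For any segments $g_1,\dots,g_m$, the value $\bar y$ of the word $u\,g_1\cdots g_m\,\bar0^{\,\nu}$ satisfies
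\[
  4^jM\leq y_j/\varepsilon^{m+1}<4^jM+1
  \qquad\text{and}\qquad
  \bar y\equiv\varepsilon(g_1+\dots+g_m)\pmod M.
\]
In particular, $\bar y$ is separated and its components are at least $D$.

Choose the segments so that their partial sums meet every residue class of $\Z^r$ modulo $L$ and their total sum is divisible by $M$. By Lemma~\ref{lem:bad}(a), the word has an accepting run. Suppose that there are fewer than $L^r$ states. Then the run contains a loop on consecutive segments whose sum $(s_1,\dots,s_r)$ is not divisible by $L$. By traversing the loop $k\geq0$ more times, we obtain an accepted word whose value satisfies $y_j\equiv k\varepsilon s_j\pmod M$ for all $j$.

Pick $j$ and a prime power $p^i$ that divides $L$ but not $s_j$. By~(i), $p^i$ divides $d_J$ for some $J\in\mathcal J$, and it does not divide $DP\varepsilon s_j$. So the additive order of $DP\varepsilon s_j$ modulo $d_J$ is a multiple of $p$. Hence there is a $k\geq0$ with $kDP\varepsilon s_j\equiv-d_J/p\pmod{d_J}$. By~(ii) and Lemma~\ref{lem:bad}(b), the corresponding $y_j$ is bad. This contradicts the acceptance of the word.
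\end{proof}

\subsection{The Formulas}

Fix a type $\bar b$ with $E\geq2$, and put $b:=\max_kb_k$ and $q:=\sum_kb_k$. Let $\kappa\geq2$ be an integer with $b_{k+1}\leq(\kappa-1)b_k$ for all $k<a$. From now on, constants may depend on $\varrho$ and $\kappa$, and on nothing else. For the types $(b,\dots,b)$ we take $\kappa=2$.

\begin{lemma}\label{lem:formula}
For all integers $r,D\geq1$ and $0\leq h_y,h_z\leq h$, there is a prenex formula $\Phi(y_1,\dots,y_r)$ of type $\bar b$, without divisibility predicates, that defines a $(2^H,D)$-set for some
\[
  H\geq(E-2)h+h_y+h_z-4E.
\]
Its length is bounded as follows.
\begin{enumerate}[(a)]
\item If $D=1$ and $h_z=h$, the length is $O(q+b4^h+r4^{h_y})$.
\item If $r=1$, $h_y=h$, and $h_z=0$, the binary length is $O\bigl((q+b2^h)(h+\log q)+\log D\bigr)$.
\end{enumerate}
\end{lemma}

The idea is to multiply by $2^H$ modulo $x$ in $E$ small steps. Each block asserts that a certain congruence is true, or that it is false, and supports the assertion with intermediate values. The next block disputes one of the resulting links. It names this link through its choice of representatives modulo $x$, so that no quantifier is needed for the choice.

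\begin{proof}
We only have to consider separated tuples $\bar y$. Let $\ell_k:=b_k$ for $k<a$, and $\ell_a:=b_a-1$. Then $E=\prod_k(\ell_k+1)$ and $\ell_1\geq1$. The bound variables are $x$ and the tuples $\bar w_k=(w_{k,1},\dots,w_{k,\ell_k})$, for $1\leq k\leq a$. They are restricted by the formulas
\[
  R:=\bigvee_{1\leq j\leq r}y_j<x<2y_j
  \qquad\text{and}\qquad
  R_k:=\bigwedge_{1\leq i\leq\ell_k}0\leq w_{k,i}<\kappa x.
\]
All assignments considered below satisfy these restrictions.

\smallskip\noindent\textbf{Step 1: congruences.}
A \emph{point} is one of the variables $w_{k,i}$ or one of two auxiliary symbols $y$ and $z$. The value of $y$ is the unique $y_j$ with $y_j<x<2y_j$, and the value of $z$ is $\lceil x/D\rceil-1$. All points have values in $[0,\kappa x)$. We assign \emph{deficits} to the points by
\[
  \delta(w_{k,i}):=\delta_k:=\min\{h,k-1\},\qquad
  \delta(y):=h-h_y,\qquad\delta(z):=h-h_z.
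\]
The deficits make the steps next to outer variables small, which keeps the formula short.

Let $G_0:=h$ and $G_k:=(\ell_k+1)G_{k-1}-2\ell_k\delta_k$. For points $u$ and $v$, we write
\[
  u\to_kv\qquad\text{if}\qquad2^{G_k-\delta(u)-\delta(v)}\,u\equiv v\pmod x.
\]
For $k\geq1$ the exponent is nonnegative, since $G_k\geq2h$ by induction. For $k=0$ we use the notation only if $u$ or $v$ belongs to $\bar w_1$, and then the exponent is nonnegative too. By the definition of $G_k$, the exponents of the $\ell_k+1$ \emph{links}
\begin{equation}\label{eq:chain}
  u\to_{k-1}w_{k,1}\to_{k-1}\cdots\to_{k-1}w_{k,\ell_k}\to_{k-1}v
\end{equation}
add up to the exponent of $u\to_kv$. This has the following consequence.
\begin{itemize}
\item[$(*)$] Given $u$ and $v$, there is exactly one choice of the residues of $\bar w_k$ modulo $x$ for which the first $\ell_k$ links of~\eqref{eq:chain} hold. For this choice, the last link holds iff $u\to_kv$.
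\end{itemize}

Let $H:=G_a-\delta(y)-\delta(z)$, and let badness refer to $P=2^H$. Some component of $\bar y$ is bad iff there is an $x$ that satisfies $R$ and $y\to_az$. The claimed bound on $H$ follows from
\[
  \frac{G_a}{E}=h-\sum_{k=1}^a\frac{2\ell_k\delta_k}{(\ell_1+1)\cdots(\ell_k+1)}
  \geq h-2\sum_{k\geq1}\frac{k-1}{2^{k-1}}=h-4.
\]

The relation $u\to_0v$, with exponent $s$, is expressed by the quantifier-free formula
\[
  \Step(u,v):=\bigvee_{|i|\leq\kappa2^s}2^su-ix=v.
\]
If $v$ is $z$, we write each equation $t=z$ as $Dt<x\wedge x\leq Dt+D$. If $u$ is $y$, we take the disjunction over all $j$ of the formula for $y_j$ conjoined with $y_j<x<2y_j$.

\smallskip\noindent\textbf{Step 2: selecting a link.}
Let $k<a$. There are $(\kappa-1)\ell_k\geq\ell_{k+1}$ tests of the form $dx\leq w_{k,i}<(d+1)x$ with $1\leq d<\kappa$ and $1\leq i\leq\ell_k$. Fix a list of $\ell_{k+1}$ distinct such tests. Let $\iota_k$ be the position of the first true test in the list, or $0$ if none is true. For any prescribed residues of $\bar w_k$ modulo $x$, every value of $\iota_k$ in $\{0,\dots,\ell_{k+1}\}$ is attained by suitable representatives.

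A nested if-then-else gives a formula $\Case_k(\psi_0,\dots,\psi_{\ell_{k+1}})$ that has the truth value of $\psi_{\iota_k}$. It contains each $\psi_i$ once, and $O(\ell_{k+1})$ further atoms of constant length.

We define points $u_k,v_k$ and a truth value $\tau_k$ by downward recursion, writing $w_{k,0}:=u_k$ and $w_{k,\ell_k+1}:=v_k$. Let $(u_a,v_a,\tau_a):=(y,z,\mathrm{true})$. For $k<a$ and $i=\iota_k$, let
\[
  (u_k,v_k):=(w_{k+1,i},w_{k+1,i+1}),\qquad
  \tau_k:=\begin{cases}\mathrm{false}&\text{if $i<\ell_{k+1}$,}\\ \neg\tau_{k+1}&\text{if $i=\ell_{k+1}$.}\end{cases}
\]
We call $\bar w_k$ \emph{correct} if, in the chain~\eqref{eq:chain} from $u_k$ to $v_k$, the first $\ell_k$ links hold and the last link has the truth value $\tau_k$. This property does not depend on $\bar w_1,\dots,\bar w_{k-1}$.

\smallskip\noindent\textbf{Step 3: the formula.}
Let $\Lft_a:=\Step(y,w_{1,1})$, $\Rgt_a:=\Step(w_{1,\ell_1},z)$, and $\Val_a:=\mathrm{true}$. For $k<a$ and $\ell=\ell_{k+1}$, let
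\begin{align*}
  \Lft_k&:=\Case_k\bigl(\Lft_{k+1},\,\Step(w_{k+1,1},w_{1,1}),\dots,\Step(w_{k+1,\ell},w_{1,1})\bigr),\\
  \Rgt_k&:=\Case_k\bigl(\Step(w_{1,\ell_1},w_{k+1,1}),\dots,\Step(w_{1,\ell_1},w_{k+1,\ell}),\,\Rgt_{k+1}\bigr),\\
  \Val_k&:=\Case_k\bigl(\mathrm{false},\dots,\mathrm{false},\,\neg\Val_{k+1}\bigr).
\end{align*}
By downward induction, these formulas express $u_k\to_0w_{1,1}$, $w_{1,\ell_1}\to_0v_k$, and $\tau_k$, respectively. We define
\begin{align*}
  \Theta_1&:=R_1\wedge\Lft_1\wedge\bigwedge_{1\leq i<\ell_1}\Step(w_{1,i},w_{1,i+1})\wedge(\Rgt_1\leftrightarrow\Val_1),\\
  \Theta_{k+1}&:=R_{k+1}\wedge\neg\exists\bar w_k\,\Theta_k,\\
  \Phi&:=\neg\exists x\,\exists\bar w_a\,(R\wedge\Theta_a).
\end{align*}
Moving the quantifiers to the front turns $\Phi$ into a prenex formula with the prefix $\forall x\forall\bar w_a\exists\bar w_{a-1}\cdots$. It has type $\bar b$.

We claim that $\Theta_k$ holds iff $\bar w_k$ is correct. For $k=1$ this is immediate. Assume the claim for some $k<a$. The residues of $\bar w_k$ and the value of $\iota_k$ can be chosen independently. By~$(*)$, the formula $\exists\bar w_k\Theta_k$ therefore holds iff, for some value of $\iota_k$, the link $u_k\to_kv_k$ has the truth value $\tau_k$. This means that one of the first $\ell_{k+1}$ links of the chain for $\bar w_{k+1}$ fails, or that its last link has the truth value $\neg\tau_{k+1}$. In other words, $\bar w_{k+1}$ is not correct. This proves the claim for $k+1$.

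By the claim and~$(*)$, the formula $\exists\bar w_a\Theta_a$ holds iff $y\to_az$. So $\Phi$ defines a $(2^H,D)$-set.

\smallskip\noindent\textbf{Step 4: the length.}
The formula $\Phi$ contains at most $2b$ formulas $\Step$ with the exponent $h-\delta_k$ for each $k$, and at most $2q$ such formulas in total. In addition, it contains one for $y$, with exponent $h_y$, and one for $z$, with exponent $h_z$. Besides these, there are $O(q+r)$ atoms of constant length. Note that $h-\delta_k=\max\{0,h-k+1\}$.

In case~(a), a formula $\Step$ with exponent $s$ has length $O(4^s)$, or $O(r4^s)$ if it involves $y$. Summing the geometric series gives the bound. In case~(b), the same summation shows that there are $O(q+b2^h)$ atoms. Each has binary length $O(h+\log q)$, except for $O(1)$ atoms that need $O(\log D)$ more bits.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
Let $\bar b$ be a type with $E\geq2$, and let $b$, $q$, and $\kappa$ be as above. There are constants $c$ and $C$, depending only on $\varrho$ and $\kappa$, for which the following holds.
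\begin{enumerate}[(a)]
\item If $r\geq1$ and $n\geq C(q+r)$, then there is a prenex formula of type $\bar b$, with $r$ free variables and length at most $n$, for which every NWA has at least $2^{\sqrt r\,(cn/b)^{E/2}}$ states.
\item If $n\geq Cq\log n$, then there is a prenex formula of type $\bar b$, with one free variable and binary length at most $n$, for which every NWA has at least $2^{n(cn/(b\log n))^{E-1}}$ states.
\end{enumerate}
\end{theorem}

\begin{proof}
We fix a small constant $c_0>0$ and then a large constant $C$. In both parts we will have $H\geq(E-1)h-4E\geq(E-1)(h-8)$, and $h$ is large if $C$ is large. So $P:=2^H\geq P_0$.

(a) Let $D:=1$. Let $h=h_z$ be maximal with $b4^h\leq c_0n$, and let $h_y$ be maximal with $\max\{r,b\}4^{h_y}\leq c_0n$. Then $0\leq h_y\leq h$, and the formula of Lemma~\ref{lem:formula} has length at most $n$. Since $\max\{r,b\}\leq rb$, we have
\[
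  2^h\geq\tfrac12\sqrt{c_0n/b}\qquad\text{and}\qquad r2^{h_y}\geq\tfrac12\sqrt r\sqrt{c_0n/b}.
\]
Hence $rP\geq2^{-5E}\sqrt r\,(c_0n/b)^{E/2}$, and Lemma~\ref{lem:pump} gives the claim.

(b) Let $r:=1$, $h_z:=0$, and $D:=2^{\lfloor c_0n\rfloor}\geq D_0$. Let $h=h_y$ be maximal with $b2^h\log n\leq c_0n$. The formula of Lemma~\ref{lem:formula} has binary length at most $n$, and
\[
  P\geq2^{-5E}\Bigl(\frac{c_0n}{b\log n}\Bigr)^{E-1}.
\]
Since $\log(2D)\geq c_0n$, Lemma~\ref{lem:pump} gives the claim.
\end{proof}

We combine this with Theorems~\ref{thm:unary} and~\ref{thm:binary}. For~(a) below, we take $r$ proportional to $n$ in Theorem~\ref{thm:lower}(a).

\begin{corollary}\label{cor:tight}
There are constants $c$ and $C$, depending only on $\varrho$, such that (a) and (b) hold for all $a,b\geq1$ with $E=b(b+1)^{a-1}\geq2$.
\begin{enumerate}[(a)]
\item Let $n\geq Cab$. Over the formulas of length at most $n$ with $\qa(\varphi)\leq a$ and $\qbl(\varphi)\leq b$,
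\[
  \Bigl(\frac{cn}b\Bigr)^{(E+1)/2}\leq\max_\varphi\,\log S(\varphi)\leq\sqrt{\log n}\,\Bigl(\frac{Cn}b\Bigr)^{(E+1)/2}.
\]
\item Let $n\geq Cab\log n$. Over the prenex formulas of binary length at most $n$ with $\qa(\varphi)\leq a$ and $\qbl(\varphi)\leq b$,
\[
  n\Bigl(\frac{cn}{b\log n}\Bigr)^{E-1}\leq\max_\varphi\,\log S(\varphi)\leq n\Bigl(\frac{Cn}{b\log n}\Bigr)^{E-1}.
\]
\end{enumerate}
Moreover, for every fixed type with $E\geq2$, the maximum of $\log S(\varphi)$ over all formulas of this type is $n^{(E+1)/2+o(1)}$ for length $n$, and $\Theta(n^E/\log^{E-1}n)$ for binary length $n$.
\end{corollary}

\begin{remark}
We mention two special cases.
\begin{enumerate}[(i)]
\item A formula with at most $k\geq2$ quantifiers, or just with quantifier depth at most $k$, has type $(1,\dots,1)$, for which $E=2^{k-1}$. The bound $2^{n^{O(1)}}$ of~\cite{K} for a fixed number $k$ of quantifiers thus becomes $2^{n^{2^{k-2}+1/2+o(1)}}$, and this exponent is exact.
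\item The only type with $E=1$ is $(1)$. Here Lemmas~\ref{lem:analysis} and~\ref{lem:landau} give $\log S(\varphi)=O(r\sqrt{n\log n})$ for length $n$, and $O(rn)$ for binary length $n$. Both bounds are attained, for $r\leq cn$ and $r\leq cn/\log n$, respectively. To see this, consider $\forall x(\bigvee_jx=y_j\rightarrow\bigwedge_dd\mid x)$. In the first case, let $d$ range over the primes up to $c\sqrt{n\log n}$ that do not divide $\varrho$. In the second case, use one modulus of about $cn$ bits that is coprime to $\varrho$. The formula defines $L\Z^r$, where $L$ is the product of the moduli, and a DWA for this set must distinguish all $L^r$ residue classes.
\end{enumerate}
\end{remark}

\section{Conclusion}\label{sec:concl}

We determined how the automata size for Presburger arithmetic depends on the quantifier structure. Each inner block of length $b$ multiplies the parameter $E$ by $b+1$, and the outermost block multiplies it by $b$. For $E\geq2$, the logarithm of the worst-case size has degree $E$ in the binary length and degree $(E+1)/2$ in the unary length.

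For the binary length and a fixed type, our bounds on this logarithm agree up to a constant factor. For the unary length, they differ by a factor $\sqrt{\log n}$, which we have not removed in general. The constant $C$ absorbs it as soon as $E\geq\log\log n$. The factor comes from Lemma~\ref{lem:landau}, and whether it is needed depends on how many distinct large primes can divide the determinants of a system of forms of small total norm.

\end{document}
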